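\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{Reproducing kernel Hilbert spaces, polynomials and the type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\small
We determine which polynomials belong to the reproducing kernel Hilbert space of a continuous translation-invariant kernel on an interval, and of an isotropic kernel on a ball in any dimension. The answer is governed by the exponential type $T$ of the radial spectral measure. Apart from the constants contributed by an atom at the origin, the space contains all polynomials if the radius is less than $T$ and none if it is greater. At radius $T$ there is one further possibility, an explicit subspace of finite codimension. For unimodal spectral densities, isotropic or not, we show that Krein's logarithmic condition is necessary and sufficient. On the line, moment determinacy of the spectral measure alone excludes all non-constant polynomials. In every dimension $d\ge2$ this is false: we construct a determinate spectral measure whose space contains every polynomial on every bounded set.
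}
\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $k:\R^d\to\R$ be continuous and positive definite with $k(0)=1$, and let $K(x,y)=k(x-y)$. By Bochner's theorem,
$$k(x)=\int_{\R^d}e^{ix\cdot t}\,\alpha(dt)$$
for a symmetric probability measure $\alpha$, the \emph{spectral measure}. For $X\subset\R^d$, let $H(K,X)$ be the reproducing kernel Hilbert space (RKHS) of $K$ on $X$. We write $\Pi$ for the space of all polynomials and study
$$\PP(X)=\{p\in\Pi:\ p|_X\in H(K,X)\}.$$
Functions are complex-valued; the real case follows by taking real parts. An atom of $\alpha$ at the origin just adds the constants to $H(K,X)$, and hence to $\PP(X)$. \emph{We therefore assume that $\alpha(\{0\})=0$.}

\citet{DZ} considered $d=1$, infinitely differentiable $k$, and $X$ with non-empty interior. They proved that $\PP(X)$ contains no non-zero constant if the Hamburger moment problem for $\alpha$ is determinate, and no polynomial of degree $m$ if the one for $t^{2m}\alpha(dt)$ is determinate. We replace these sufficient conditions by a full description of $\PP(X)$, with no smoothness assumption, and we show that determinacy of $\alpha$ is no longer sufficient when $d\ge2$.

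Suppose first that $k$ is \emph{isotropic}, that is, $k(x)$ depends only on $|x|$. For $d=1$ this is no restriction. Let $\rho$ be the law of $\pm|t|$, where $t$ has law $\alpha$ and the sign is fair and independent; thus $\rho=\alpha$ if $d=1$. Let $\EE_a$ be the linear span of the functions $s\mapsto e^{ixs}$ with $|x|\le a$. The \emph{exponential type} of $\rho$ is
$$T=\inf\{a>0:\ \EE_a\text{ is dense in }L^2(\rho)\}\in[0,\infty].$$
We call $\rho$ \emph{$a$-exceptional} if it is concentrated on points $\pm\lambda_n$, $0<\lambda_1<\lambda_2<\cdots$, with masses $\rho_n>0$, if $n/\lambda_n\to a/\pi$, and if
\begin{equation}\label{eq:S}
S_m=\sum_{n=1}^\infty\frac1{\rho_n\lambda_n^{2m+2}B'(\lambda_n)^2}<\infty,
\qquad\text{where}\quad B(z)=\prod_{n=1}^\infty\Big(1-\frac{z^2}{\lambda_n^2}\Big),
\end{equation}
for some integer $m\ge0$. The least such $m$ is denoted by $\kappa$. The operator $B(\sqrt{-\Delta})=\prod_n(1+\Delta/\lambda_n^2)$ is a degree-preserving bijection of $\Pi$. Finally, let $\BB_a=\{x\in\R^d:|x|\le a\}$.

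\begin{theorem}\label{th:1}
Let $d\ge1$, let $k$ be isotropic, and let $0<a<\infty$.
\begin{itemize}
\item[(a)] If $\EE_a$ is not dense in $L^2(\rho)$, in particular if $a<T$, then $\PP(\BB_a)=\Pi$.
\item[(b)] If $\EE_a$ is dense and $\rho$ is not $a$-exceptional, in particular if $a>T$, then $\PP(\BB_a)=\{0\}$.
\item[(c)] If $\EE_a$ is dense and $\rho$ is $a$-exceptional, then $a=T$ and
$$\PP(\BB_a)=\{p\in\Pi:\ B(\sqrt{-\Delta})\,p\text{ has no terms of degree less than }\kappa\}.$$
The degrees of the non-zero elements of this space are exactly $\kappa,\kappa+1,\dots$
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:1}
Let $k$ be isotropic.
\begin{itemize}
\item[(a)] $\PP(X)=\{0\}$ for every $X$ with non-empty interior if and only if $T=0$.
\item[(b)] $\PP(X)=\Pi$ for every bounded $X$ if and only if $T=\infty$.
\item[(c)] If $\alpha$ is determined by its moments, then $T=0$.
\end{itemize}
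\end{corollary}

We now drop isotropy and suppose that $\alpha$ has an even density $\varphi$. For $\tau\ge0$, let $r(\tau)\in[0,\infty]$ be the infimum of the numbers $r\ge0$ such that $\{\varphi>e^{-\tau}\}$ lies in a slab $\{|v\cdot t|\le r\}$ with $|v|=1$. The direction $v$ may depend on $\tau$. We call $\varphi$ \emph{unimodal} if all sets $\{\varphi>c\}$ are convex, and we put $\log^-x=\max(0,-\log x)$.

\begin{theorem}\label{th:2}
Let $\alpha(dt)=\varphi(t)dt$, and let $X\subset\R^d$ be bounded with non-empty interior.
\begin{itemize}
\item[(a)] If, for some $s_0\ge1$, we have $\int_{s_0}^\infty s^{-2}\log^-\varphi(s\theta)\,ds<\infty$ for all $\theta$ in a subset of the unit sphere of positive measure, then $\PP(X)=\Pi$.
\item[(b)] If $\int_0^\infty(1+r(\tau))^{-1}d\tau=\infty$, then $\PP(X)=\{0\}$.
\item[(c)] If $\varphi$ is unimodal, then $\PP(X)=\Pi$ or $\PP(X)=\{0\}$ according as
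\begin{equation}\label{eq:krein}
\int_{|t|>1}\frac{\log^-\varphi(t)}{|t|^{d+1}}\,dt
\end{equation}
converges or diverges.
\end{itemize}
\end{theorem}

Corollary~\ref{cor:1} suggests that determinacy should exclude polynomials for all translation-invariant kernels. Our last theorem disproves this.

\begin{theorem}\label{th:3}
For every $d\ge2$ there is a symmetric probability measure $\alpha$ on $\R^d$, with $\alpha(\{0\})=0$ and finite moments of all orders, which is determined by its moments and satisfies $\PP(X)=\Pi$ for every bounded $X\subset\R^d$.
\end{theorem}

\subsection{Implications and related results}

Consider the regression model $y(x)=\vartheta p(x)+\epsilon(x)$, $x\in X$, whose errors have covariance $K$. The variances of the linear unbiased estimators of $\vartheta$ are bounded away from zero exactly when $p\in\PP(X)$ \citep{Par}. By Theorem~\ref{th:1}, a polynomial trend in a stationary process can therefore be recovered without error from any interval longer than $2T$, and from no interval shorter than $2T$.

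For the Gaussian kernel, constants are excluded in \citet[Corollary 4.44]{SC} and polynomials in \citet{Minh}. Besides \citet{DZ}, the closest work is the current version of \citet[Theorem 2.4]{Kar}. It shows that $\PP(X)=\{0\}$ if $\varphi$ decays exponentially. Using the Beurling--Malliavin theorem, it also shows that $\PP(X)=\Pi$ if $\varphi\ge ce^{-\omega}$ for a radial Lipschitz function $\omega\ge0$ with $\int\omega(t)(1+|t|)^{-d-1}dt<\infty$. These results are special cases of parts (b) and (a) of Theorem~\ref{th:2}, and part (c) closes the gap between them for unimodal densities.

Our one-dimensional tools come from weighted approximation. The last assertion of Lemma~\ref{lem:bound} is a classical alternative going back to Krein and to Levinson and McKean; see \citet{DM} and \citet{Pitt}. Given that alternative, the case $d=1$, $a\ne T$ of Theorem~\ref{th:1} is short. Measures carried by the zeros of an entire function, as in \eqref{eq:S}, occur in \citet[Theorem 66]{dB} and in the unstable approximation of \citet[Appendix B]{BS}. Part (c) is an analogue for exponentials of results of \citet{BD} on measures with finite index of determinacy. The passage from even to radial band-limited functions is also used by \citet{Ber}. For $d=1$, parts (a) and (b) of Theorem~\ref{th:2} correspond to theorems of Krein and Levinson; multivariate results with fixed directions are in \citet{dJ}.

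\citet{BT} found determinate measures on $\R^d$, $d\ge2$, for which the polynomials are not dense in $L^2$. Their measures are rotation invariant, so by Corollary~\ref{cor:1} they cannot serve in Theorem~\ref{th:3}. We use a different construction, based on the polynomial of \citet{Mot}.

\subsection{Computing the type}

The problem of finding $T$ from $\rho$ was solved by \citet{Pol}. We recall the answer, which makes Theorem~\ref{th:1} explicit but is not used in the proofs. A discrete real sequence is \emph{$D$-uniform} if $\R$ can be partitioned into intervals $I_n$ with $|I_n|\to\infty$, containing $N_n=(D+o(1))|I_n|$ points of the sequence, such that
$$\sum_n\frac{|I_n|^2}{1+\operatorname{dist}(0,I_n)^2}<\infty,\qquad
\sum_n\frac{N_n^2\log|I_n|-\sum\log|s-s'|}{1+\operatorname{dist}(0,I_n)^2}<\infty.$$
The inner sum runs over ordered pairs of distinct points of the sequence in $I_n$. Then $T\ge\pi D$ if and only if the following holds. For every $0<D'<D$ and every lower semicontinuous $W\ge1$ in $L^1(\rho)$ tending to infinity at $\pm\infty$, the support of $\rho$ contains a $D'$-uniform sequence $(s_n)$ with $\sum\log W(s_n)/(1+s_n^2)<\infty$.

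Three examples illustrate the results.
\begin{itemize}
\item[(E.1)] Let $d=1$ and let $\alpha$ be the law of $\pm e^N$. Take $N$ either standard normal, or integer-valued with probabilities proportional to $e^{-n^2/2}$. It is classical that these two measures have the same moments. The first has $T=\infty$, by Theorem~\ref{th:2}(a). The second has $T=0$, by Beurling's theorem on supports with long gaps \citep[see][]{Pol}. So two kernels with the same derivatives at $0$ can give $\PP(X)=\Pi$ and $\PP(X)=\{0\}$, and no condition on the moments is both necessary and sufficient.
\item[(E.2)] Let $\rho$ have masses proportional to $n^{-2q}$ at $\pm n$, $n\ge1$, where $q$ is a positive integer. Then $\EE_\pi$ is dense, by periodicity, and $B(z)=\sin(\pi z)/(\pi z)$. Hence $T=\pi$ and $\kappa=q+1$. In every dimension, the degrees occurring in $\PP(\BB_\pi)$ are exactly those greater than $q$.
\item[(E.3)] Let $\varphi(t)$ be proportional to $\exp\{-\|t\|/\log^\gamma(e^{\gamma}+\|t\|)\}$, for any norm and any $\gamma>0$. By Theorem~\ref{th:2}(c), $\PP(X)=\Pi$ if $\gamma>1$ and $\PP(X)=\{0\}$ if $\gamma\le1$.
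\end{itemize}

\subsection{Main steps in the proofs and structure of the paper}

In Section~\ref{sec:2} we view a polynomial in the RKHS as a functional that annihilates $\EE_a$, and we study its Cauchy transform. If $\EE_a$ is dense, this transform has no zeros, which produces the function $B$. Isotropic kernels are reduced to the line by means of ridge polynomials. In Section~\ref{sec:3} we prove Theorem~\ref{th:2}, by averaging over rays for part (a) and by treating one dyadic level of $\varphi$ at a time for part (b). In Section~\ref{sec:4} we prove Theorem~\ref{th:3} by repeatedly splitting atoms into four. The splitting barely changes the RKHS, but it is detected by a non-negative polynomial. Section~\ref{sec:5} treats product kernels and marginals, and states what remains open.

\section{Spectral gaps and the proof of Theorem~\ref{th:1}}\label{sec:2}

\subsection{Polynomials as linear functionals}

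We write $\hat\mu(x)=\int e^{ix\cdot t}\mu(dt)$, and $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. The space $H(K,X)$ consists of the restrictions to $X$ of the functions $\widehat{g\alpha}$, $g\in L^2(\alpha)$ \citep{Par}. Let $\EE_a^d$ be the span of the functions $t\mapsto e^{ix\cdot t}$, $x\in\BB_a$. For $p\in\Pi$ put $L_pF=p(-i\nabla)F(0)$, so that $L_pe^{ix\cdot t}=p(x)$. By the Riesz representation theorem,
\begin{equation}\label{eq:dual}
p\in\PP(\BB_a)\iff |L_pF|\le C\|F\|_\alpha\ \text{ for some $C$ and all }F\in\EE^d_a .
\end{equation}
In Sections~\ref{sec:gap} and \ref{sec:dense}, $\rho$ is any finite symmetric measure on $\R$ with $\rho(\{0\})=0$, and $\PP_\rho(a)$ is the corresponding space of polynomials on $[-a,a]$.

\subsection{Gap functionals on the line}\label{sec:gap}

\begin{lemma}\label{lem:diff}
If $\PP_\rho(b)\ne\{0\}$, then $\EE_a$ is not dense in $L^2(\rho)$ for any $a<b$.
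\end{lemma}

{\bf Proof.} Let $\widehat{g\rho}=p\neq0$ on $[-b,b]$, with $\deg p=m$. Taking finite differences shows that $(e^{i\epsilon s}-1)^{m+1}g(s)\rho(ds)$ annihilates $\EE_a$ for all small $\epsilon$. If $\EE_a$ were dense, two incommensurable values of $\epsilon$ would give $g=0$ almost everywhere, since $\rho(\{0\})=0$. Then $p=0$, a contradiction. \qed

For $g\in L^2(\rho)$ and $p(x)=\sum p_jx^j$, consider the functional and its Cauchy transform
\begin{equation}\label{eq:u}
u(\psi)=\int\psi g\,d\rho-L_p\psi,\qquad
h(z)=u\Big(\frac1{s-z}\Big)=\int\frac{g(s)\rho(ds)}{s-z}+\sum_j\frac{(-i)^jj!\,p_j}{z^{j+1}}.
\end{equation}
The \emph{degree} of $u$ is $\deg p$, with $\deg0=-1$. We call $u$ a \emph{gap functional} if it vanishes on $\EE_a$, that is, if $\widehat{g\rho}=p$ on $[-a,a]$. We call $u$ \emph{real} if it takes real values on real functions. Since $\EE_a$ is closed under conjugation, every gap functional is $u_1+iu_2$, where $u_1,u_2$ are real gap functionals of no larger degree. The identity
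$$\frac{e^{ixs}-e^{ixz}}{s-z}=i\int_0^xe^{i(x-y)z}e^{iys}\,dy$$
shows that a gap functional satisfies
\begin{equation}\label{eq:div}
u\Big(\frac{F(s)-F(z)}{s-z}\Big)=0\qquad(F\in\EE_a,\ z\in\C).
\end{equation}

\begin{lemma}\label{lem:bound}
Suppose that there is a non-zero gap functional of degree $m\ge-1$. Then for each $R$ there is $C_R$ such that
\begin{equation}\label{eq:bound}
\max_{|z|\le R}|F(z)|\le C_R\|F\|_\rho
\end{equation}
for all $F\in\EE_a$ with $F^{(j)}(0)=0$, $0\le j\le m$. In particular, if $\EE_a$ is not dense in $L^2(\rho)$, then \eqref{eq:bound} holds for all $F\in\EE_a$, and $\PP_\rho(a)=\Pi$.
\end{lemma}

{\bf Proof.} We may take $u$ real, so that $h(\bar z)=\overline{h(z)}$. The function $h$ is not identically zero. For $p=0$ this follows from Stieltjes inversion. For $p\neq0$ it holds because the integral in \eqref{eq:u} is $o(1/y)$ at $z=iy$ as $y\downarrow0$, whereas the sum has a pole at $0$.

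The integral in \eqref{eq:u} is a difference of two Herglotz functions. Hence $h$ is of bounded type, that is, a quotient of bounded analytic functions, in the upper and in the lower half-plane. The logarithm of the modulus of a non-zero bounded analytic function in a half-plane is area-integrable on bounded sets. Thus $\log|h|$ is locally integrable on $\C$.

For $F$ as in the statement and $z\notin\R$, formula \eqref{eq:div} gives $F(z)h(z)=\int Fg\,(s-z)^{-1}d\rho$. Therefore
$$\log|F(z)|\le\log\big(\|g\|_\rho\|F\|_\rho\big)-\log|h(z)\operatorname{Im}z|.$$
Averaging the subharmonic function $\log|F|$ over discs of radius one proves \eqref{eq:bound}. If $\EE_a$ is not dense we can take $m=-1$, and Cauchy's estimates and \eqref{eq:dual} give $\PP_\rho(a)=\Pi$. \qed

\begin{lemma}\label{lem:laplace}
Let $b>0$. A real functional \eqref{eq:u} vanishes on $\EE_b$ if and only if
$\limsup_{y\to\infty}y^{-1}\log|h(iy)|\le-b$.
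\end{lemma}

{\bf Proof.} Put $\phi(x)=u(e^{-ixs})$. This function is continuous and of polynomial growth, $\phi(-x)=\overline{\phi(x)}$, and $h(iy)=i\int_0^\infty e^{-xy}\phi(x)dx$. If $\phi=0$ on $[0,b]$, the bound follows. Conversely, the bound implies that $\int_0^{c}e^{(c-x)y}\phi(x)dx$ is bounded as $y\to\infty$, for each $c<b$. By the classical lemma on bounded moments \citep[Section VI.5]{Yos}, this forces $\phi=0$ on $[0,c]$. \qed

\subsection{The case in which the exponentials are dense}\label{sec:dense}

We use two theorems on entire functions \citep[Lectures 16 and 17]{Lev}. By Krein's theorem, an entire function $B$ of bounded type in both half-planes has exponential type and satisfies $\int\log^+|B(s)|(1+s^2)^{-1}ds<\infty$. By the Cartwright--Levinson theorem, if such a function has only real zeros and $n(s)$ counts those in $(0,s]$, then $n(s)/s$ has a finite limit $D$.

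Moreover, for a product $B$ as in \eqref{eq:S} with $n(s)/s\to D$,
\begin{equation}\label{eq:growth}
\frac{\log B(iy)}y=\int_0^\infty\frac{2y\,n(s)}{s(s^2+y^2)}\,ds\longrightarrow\pi D\qquad(y\to\infty).
\end{equation}
Such a product has exponential type, because $|B(z)|\le B(i|z|)$.

\begin{lemma}\label{lem:nec}
Suppose that $\EE_a$ is dense in $L^2(\rho)$ and $\PP_\rho(a)\ne\{0\}$. Let $m$ be the least degree of a non-zero element of $\PP_\rho(a)$. Then $\rho$ is $a$-exceptional and $S_m<\infty$.
\end{lemma}

{\bf Proof.} A gap functional of degree less than $m$ has $p=0$, by minimality, and then $g=0$, by density. So the gap functionals of degree at most $m$ form a one-dimensional space. It is spanned by a real $u$ of degree $m$.

\emph{The support is discrete.} Let $V$ be the closure in $L^2(\rho)$ of $\{F\in\EE_a:F^{(j)}(0)=0,\ j\le m\}$. It has finite codimension. By Lemma~\ref{lem:bound}, its elements agree almost everywhere with entire functions satisfying \eqref{eq:bound}. By Montel's theorem, the subspace of elements of $V$ that vanish almost everywhere outside $[-R,R]$ has a compact unit ball, so it is finite-dimensional. It also has finite codimension in $L^2(\rho|_{[-R,R]})$. Hence the support $\Lambda$ of $\rho$ is locally finite, and $0\notin\Lambda$. Consequently $h$ is meromorphic, with a pole of order $m+1$ at $0$ and at most simple poles in $\Lambda$.

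\emph{The function $h$ has no zeros, and each point of $\Lambda$ is a pole.} Otherwise there is $z\ne0$ at which $h$ is regular and for which $h(z)=0$ or $z\in\Lambda$. Regularity means that $u$ has no mass at $z$, so we may define
$$u_z(\psi)=u\Big(\frac{\psi(s)}{s-z}\Big)-h(z)\psi(z).$$
In both cases $u_z$ has the form \eqref{eq:u} and degree $m$, and by \eqref{eq:div} it is a gap functional. Comparing the coefficients of $\psi^{(m)}(0)$ gives $u_z=-u/z$. Comparing the masses at $\lambda\in\Lambda\setminus\{z\}$ gives $g(\lambda)/(\lambda-z)=-g(\lambda)/z$, so $g(\lambda)=0$. Thus $g=0$ and $p=0$, a contradiction.

\emph{Identification of $h$.} After multiplying $u$ by a real constant, we now have
\begin{equation}\label{eq:h}
h(z)=\frac1{z^{m+1}B(z)},
\end{equation}
where $B$ is entire, $B(0)=1$, and the zeros of $B$ are simple and form the set $\Lambda$. The reflection of $u$ is a gap functional, so it equals $\pm u$, and $B$ is even. Since $B$ is of bounded type in both half-planes, it has exponential type. By Hadamard's theorem it is the product in \eqref{eq:S}, and its positive zeros have a density $D$.

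By \eqref{eq:growth} and Lemma~\ref{lem:laplace}, $u$ vanishes on $\EE_b$ exactly when $b\le\pi D$. So $a\le\pi D$, and Lemma~\ref{lem:diff} excludes $a<\pi D$. Finally, the residues in \eqref{eq:h} give
\begin{equation}\label{eq:g}
g(\lambda)\rho(\{\lambda\})=-\frac1{\lambda^{m+1}B'(\lambda)}\qquad(\lambda\in\Lambda).
\end{equation}
Hence $2S_m=\|g\|_\rho^2<\infty$. \qed

\begin{lemma}\label{lem:suff}
If $\rho$ is $a$-exceptional and $m\ge\kappa$, then $\PP_\rho(a)$ contains the polynomial
$$P_m(x)=\operatorname*{Res}_{z=0}\frac{e^{ixz}}{z^{m+1}B(z)},$$
which has degree $m$ and satisfies $B(-i\,d/dx)P_m=(ix)^m/m!$.
\end{lemma}

{\bf Proof.} Define $g$ by \eqref{eq:g}; it lies in $L^2(\rho)$ because $S_m<\infty$. Let $u$ and $h$ be given by \eqref{eq:u} with $p=P_m$. Then $u$ is real, and $h$ has the same principal parts as $1/(z^{m+1}B)$. So the difference $\Phi$ of these two functions is entire.

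For every zero $\lambda$ of $B$, the maximum principle gives $|B(z)/(z-\lambda)|\le\max_{|\zeta-z|\le2}|B(\zeta)|$. Hence $z^{m+1}B\Phi$ has exponential type, and so $\Phi$ has order at most one. On the four rays where $z^2$ is imaginary we have $|B|\ge1$, so $\Phi\to0$ there. The Phragm\'en--Lindel\"of principle gives $\Phi=0$. Thus \eqref{eq:h} holds, and $u$ vanishes on $\EE_a$ by \eqref{eq:growth} and Lemma~\ref{lem:laplace}. The remaining assertions follow from the residue formula. \qed

\subsection{Reduction of isotropic kernels to the line}

\begin{lemma}\label{lem:ridge}
If $k$ is isotropic, then $\PP(\BB_a)$ is the linear span of the ridge polynomials $q(\theta\cdot x)$ with $q\in\PP_\rho(a)$ and $|\theta|=1$.
\end{lemma}

{\bf Proof.} We may assume $d\ge2$. Let $\sigma$ be the uniform probability measure on the sphere, so that $\alpha$ is the image of $\rho\otimes\sigma$ under $(s,\theta)\mapsto s\theta$. The span in the statement coincides with the span of the polynomials
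\begin{equation}\label{eq:ridge}
p(x)=\int Y(\theta)\,q(\theta\cdot x)\,\sigma(d\theta),\qquad q\in\PP_\rho(a),\quad Y\text{ continuous},
\end{equation}
because $\theta\mapsto q(\theta\cdot x)$ is a continuous map into a finite-dimensional space. If $F\in\EE_a^d$, then $F_\theta(s)=F(s\theta)$ lies in $\EE_a$. For $p$ as in \eqref{eq:ridge},
$$|L_pF|=\Big|\int Y(\theta)L_qF_\theta\,\sigma(d\theta)\Big|\le C\int\|F_\theta\|_\rho\,\sigma(d\theta)\le C\|F\|_\alpha .$$
This proves one inclusion.

Conversely, let $p=\widehat{g\alpha}$ on $\BB_a$. Expand $g(s\theta)=\sum_Yg_Y(s)Y(\theta)$ in a real orthonormal basis of spherical harmonics, and put $f_Y=\widehat{g_Y\rho}$. If $Y$ has degree $\ell$, then $g_Y$ and $f_Y$ have the parity of $\ell$. On $\BB_a$ we have, with uniform convergence,
$$p(x)=\sum_Y\int Y(\theta)f_Y(\theta\cdot x)\,\sigma(d\theta).$$
By the Funk--Hecke formula, the term indexed by $Y$ is the $Y$-component of $p$ on each sphere. It therefore vanishes if $\ell>\deg p$. It remains to show that each $f_Y$ is a polynomial on $[-a,a]$.

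Let $\psi\in C_c^\infty(-a,a)$ be even and let $2N>\deg p$. Extend $Y$ to a homogeneous harmonic polynomial, and put $F(t)=Y(t)|t|^{2N}\hat\psi(|t|)$. We have $\hat\psi(|t|)=\int\psi(y)\cos(y|t|)dy$, and $\cos(y|t|)$ is the Fourier transform of a distribution supported in $\BB_{|y|}$, by finite propagation speed for the wave equation. Hence $F=\hat\phi$ with $\phi\in C_c^\infty(\BB_a)$, and
$$0=L_pF=\int\phi\,p\,dx=\int Fg\,d\alpha=\int s^{\ell+2N}\hat\psi(s)g_Y(s)\,\rho(ds)=i^{\ell+2N}\int\psi^{(\ell+2N)}f_Y\,dy.$$
So the even distribution $f_Y^{(\ell+2N)}$ annihilates all even test functions on $(-a,a)$, and it vanishes there. \qed

\subsection{Proof of Theorem~\ref{th:1} and Corollary~\ref{cor:1}}

{\it Proof of Theorem~\ref{th:1}.} The powers $(\theta\cdot x)^m$ span the homogeneous polynomials of degree $m$. Part (a) thus follows from Lemmas~\ref{lem:bound} and \ref{lem:ridge}, and part (b) from Lemmas~\ref{lem:nec} and \ref{lem:ridge}.

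In case (c), Lemma~\ref{lem:nec} shows that $\PP_\rho(a)$ has no non-zero element of degree less than $\kappa$, and Lemma~\ref{lem:suff} supplies one of each degree $m\ge\kappa$. So $\PP_\rho(a)$ is spanned by the $P_m$ with $m\ge\kappa$. Since $B(\sqrt{-\Delta})P_m(\theta\cdot x)=(i\theta\cdot x)^m/m!$, Lemma~\ref{lem:ridge} gives the stated formula. Density gives $T\le a$, and Lemma~\ref{lem:diff} gives $T\ge a$. This also shows that $a>T$ falls under (b). \qed

{\it Proof of Corollary~\ref{cor:1}.} Parts (a) and (b) follow by translation and restriction. For (c), note that the moments of an isotropic measure depend only on those of its radial measure. So $\rho$ is the only symmetric measure with its moments. This implies that $\rho$ is determinate \citep[Proposition 3.19]{Sch}, and then the polynomials are dense in $L^2(\rho)$ by M.~Riesz's theorem. If $g\rho$ annihilates $\EE_a$ for some $a>0$, differentiation at $x=0$ shows that it annihilates the polynomials. Hence $g=0$, and $T=0$. \qed

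\section{Spectral densities and the proof of Theorem~\ref{th:2}}\label{sec:3}

\subsection{An approximation lemma}

\begin{lemma}\label{lem:approx}
For $0<\delta<1/e$ there is $C_\delta\ge1$ with the following property. For every $N\ge1$ there is $G\in\EE_{7\delta N}$ such that
$$|G(s)-e^{iNs}|\le e^{-N}\quad(|s|\le1),\qquad |G(s)|\le e^{C_\delta N}\quad(s\in\R).$$
\end{lemma}

{\bf Proof.} Let $\sum c_jy^j$ be the Taylor series of $\exp\{iN\delta^{-1}\arcsin(\delta y)\}$. Since $|\arcsin\zeta|\le\pi|\zeta|/2$ in the unit disc, this function is bounded by $e^{5N}$ for $|y|\le e$. Hence $|c_j|\le e^{5N-j}$. Put $n=\lceil6N\rceil\le7N$ and $G(s)=\sum_{j\le n}c_j(\delta^{-1}\sin\delta s)^j$. For $|s|\le1$ the error is at most $\sum_{j>n}e^{5N-j}\le e^{-N}$. For all real $s$ we have $|G(s)|\le2e^{5N}\delta^{-7N}$. \qed

\subsection{Proof of Theorem~\ref{th:2}}

{\it Part (a).} Fix $a$ and $m$, and let $\theta$ be one of the given directions. Put $w(s)=1$ for $|s|\le s_0$, and $w(s)=\min\{1,\varphi(s\theta)\}/(1+s^2)$ otherwise. Then $w$ is integrable and $\int|\log w|(1+s^2)^{-1}ds<\infty$. So $w=|O|$ for an outer function $O$ in the Hardy space $H^1$ of the upper half-plane. The measure $e^{ias}O(s)ds$ annihilates $\EE_a$ and has a unimodular density with respect to $w(s)ds$. By Lemma~\ref{lem:bound}, the bound \eqref{eq:bound} holds on $\EE_a$ for the measure $w(s)ds$.

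Next, $\int_{|s|\le s_0}|G|^2ds\le C\int_{|s|>s_0}|G|^2w\,ds$ for $G\in\EE_a$. Otherwise there would be a sequence for which the first integral equals $1$ and the second tends to $0$. By \eqref{eq:bound}, a subsequence would converge to a non-zero entire function vanishing for real $|s|>s_0$, which is impossible. Cauchy's estimates now give
$$|G^{(m)}(0)|^2\le C(\theta)\int_\R|G(s)|^2\varphi(s\theta)|s|^{d-1}ds\qquad(G\in\EE_a).$$
The best constant $C(\theta)$ is measurable, since for almost all $\theta$ it is a supremum over a fixed countable family of functions $G$. So it is bounded on a set $\Theta$ of positive measure. Take $G(s)=F(s\theta)$ and integrate:
$$\int_\Theta|(\theta\cdot\nabla)^mF(0)|^2\,\sigma(d\theta)\le C\|F\|_\alpha^2\qquad(F\in\EE_a^d).$$
No non-zero homogeneous polynomial vanishes almost everywhere on $\Theta$. The left side is therefore a positive definite form in the derivatives of order $m$ of $F$ at $0$. As $a$ and $m$ are arbitrary, \eqref{eq:dual} completes the proof.

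\medskip
{\it Part (b).} Suppose that $\PP(X)\neq\{0\}$. Finite differences and a translation yield $g\in L^2(\alpha)$ with $\widehat{g\alpha}=1$ on some ball $\BB_{2b}$. Take $\phi\in C_c^\infty(\BB_b)$ with integral one, and let $\mu_0=g\hat\phi\,\alpha$ and $f=\hat\mu_0$. Then $f=1$ on $\BB_b$, so $\mu=\mu_0-\delta_0$ annihilates $\EE_b^d$. By the Riemann--Lebesgue lemma, $f$ tends to zero at infinity. We shall contradict this.

The sets $\Omega_j=\{\varphi>e^{-2^j}\}\cup\{0\}$ increase, their union carries $\mu$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:tail}
|\mu|(\R^d\setminus\Omega_j)\le\|g\|_\alpha\|\hat\phi\|_{L^2(\R^d)}\,e^{-2^{j-1}}.
\end{equation}
Put $r_j=\max\{2^j,1+r(2^j)\}$. Since $r$ is non-decreasing, the hypothesis implies that all $r_j$ are finite and $\sum2^j/r_j=\infty$. Choose unit vectors $v_j$ with $|v_j\cdot t|\le r_j$ on $\Omega_j$.

Fix $L>0$, choose $\delta<1/e$ with $7\delta(L+1)\le b$, and put $N_j=2^j/(8C_\delta)$ and $\ell_j=N_j/r_j\le1$. For each large $J$ there is $J'$ such that $L\le\sum_{j=J}^{J'}\ell_j\le L+1$. For some coordinate $i$ we have $\sum_{j=J}^{J'}\ell_j|v_{j,i}|\ge L/d$. After changing the signs of some $v_j$, the point $y=\sum_{j=J}^{J'}\ell_jv_j$ therefore satisfies $|y|\ge L/d$. Let $G_j$ be given by Lemma~\ref{lem:approx} with $N=N_j$, and put
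$$F(t)=\prod_{j=J}^{J'}G_j(v_j\cdot t/r_j)\in\EE^d_b .$$
On $\Omega_J$ we have $|F(t)-e^{iy\cdot t}|\le\prod_{j\ge J}(1+e^{-N_j})-1$. On $\Omega_{n+1}\setminus\Omega_n$, $n\ge J$, we have
$$|F|\le\prod_{j\le n}e^{2^j/8}\prod_{j>n}(1+e^{-N_j})\le Ce^{2^{n-2}},$$
with $C$ independent of $J$ and $n$. Together with \eqref{eq:tail}, these bounds give
$$|f(y)-1|=\Big|\int(e^{iy\cdot t}-F)\,d\mu\Big|\longrightarrow0\qquad(J\to\infty).$$
So $|f(y)|\ge1/2$ at some point with $|y|\ge L/d$. As $L$ is arbitrary, this is the required contradiction.

\medskip
{\it Part (c).} If \eqref{eq:krein} converges, then (a) applies, by polar coordinates. Suppose that it diverges. The set $\{\varphi>e^{-\tau}\}$ is convex and symmetric, so by separation it contains every $t$ with $|t|<r(\tau)$. Hence \eqref{eq:krein} is at most
$$\int_0^\infty\!\!\int_{|t|\ge\max\{1,r(\tau)\}}\frac{dt}{|t|^{d+1}}\,d\tau=C\int_0^\infty\frac{d\tau}{\max\{1,r(\tau)\}},$$
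and (b) applies. \qed

\section{Determinate measures and the proof of Theorem~\ref{th:3}}\label{sec:4}

Throughout this section $d\ge2$. We call a finite measure on $\R^d$ \emph{admissible} if it is symmetric and purely atomic, has finite moments of all orders and no atom at $0$, and there is a finite symmetric family of lines such that each atom lies on exactly one of them. Convergence of measures means convergence of the integrals of all continuous functions of polynomial growth.

\subsection{Sampling on a line}

\begin{lemma}\label{lem:sample}
Let $\lambda,v\in\R^d$ with $v\ne0$, let $R>0$, and let $E$ be a finite set. There is a purely atomic measure $\beta$ on $(\lambda+\R v)\setminus E$, with finite moments of all orders, such that
$$\max_{z\in\C,\ |z|\le1}|F(\lambda+zv)|\le\|F\|_\beta\qquad(F\in\EE_R^d).$$
\end{lemma}

{\bf Proof.} Let $b=R|v|$, and take $\chi\in C_c^\infty(-2b,2b)$ equal to $1$ on $[-b,b]$. Put $s_n=s_0+\pi n/(2b)$, $n\in\mathbb Z$, with $s_0$ chosen so that no point $\lambda+s_nv$ lies in $E$. On $[-2b,2b]$ we have a Fourier expansion $\chi(x)e^{ixz}=\sum c_n(z)e^{ixs_n}$, and the numbers $b_n=\max_{|z|\le1}|c_n(z)|$ decay faster than any power. Hence $F(\lambda+zv)=\sum c_n(z)F(\lambda+s_nv)$. By the Cauchy--Schwarz inequality, $\beta=(\sum b_n)\sum b_n\delta_{\lambda+s_nv}$ has the required property. \qed

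\subsection{Splitting atoms}

Motzkin's polynomial
$$M(x,y)=1+x^2y^2(x^2+y^2-3)$$
is non-negative, by the inequality of arithmetic and geometric means. It equals $1$ when $xy=0$, is at least $1$ when $y^2\ge3$, and vanishes at $(\pm1,\pm1)$. The next lemma works because $M$ has degree $6$, while the square of a fourth-order Taylor remainder has order $8$.

\begin{lemma}\label{lem:split}
Let $\mu$ be admissible, let $W=\{t:\xi\cdot t\ge c\}$ with $\xi\ne0$, and let $R,\eta>0$. For small $\epsilon>0$ there are admissible measures $\mu_\epsilon$ and polynomials $Q_\epsilon\ge0$ such that $\mu_\epsilon\to\mu$ as $\epsilon\to0$, and
\begin{itemize}
\item[(i)] $\|F\|_\mu^2\le(1+8\epsilon)\|F\|_{\mu_\epsilon}^2$ for all $F\in\EE^d_R$;
\item[(ii)] $Q_\epsilon\ge1$ on $U=W\cap\BB_R$;
\item[(iii)] $\limsup_{\epsilon\to0}\int Q_\epsilon\,d\mu_\epsilon\le\mu(W)+\eta$.
\end{itemize}
\end{lemma}

{\bf Proof.} \emph{The lines.} Choose a finite set $Z$ of atoms outside $W$ such that $\mu(\R^d\setminus Z)\le\mu(W)+\eta$, and let $Z^*=Z\cup(-Z)$. Call the lines of the family associated with $\mu$ \emph{old}. For $\lambda\in Z^*$, let $v_\lambda$ be a direction vector of the old line through $\lambda$, with $v_{-\lambda}=-v_\lambda$. Choose vectors $w_\lambda$, with $w_{-\lambda}=-w_\lambda$, such that
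\begin{itemize}
\item $w_\lambda$ is not parallel to $v_\lambda$;
\item the three \emph{new} lines through $\lambda$, with directions $w_\lambda$ and $v_\lambda\pm w_\lambda$, contain no other atom of $\mu$;
\item the line $\lambda+\R w_\lambda$ misses $U$ if $\lambda\in Z$.
\end{itemize}
The last condition holds whenever $w_\lambda$ is close to a fixed non-zero vector orthogonal to $\xi$, since $U$ is compact. The first two exclude only a null set of vectors. Let $E$ be the finite set formed by the origin and all intersection points of two distinct lines, old or new.

\emph{The measures.} Apply Lemma~\ref{lem:sample} at $\lambda\in Z^*$, with this set $E$. Let $\beta'_\lambda$ be the sum of the measures obtained for the directions $v_\lambda$ and $w_\lambda$, and $\beta''_\lambda$ the sum for the directions $v_\lambda\pm w_\lambda$. At $-\lambda$ use the reflected measures. Put
$$\gamma_\lambda=\frac14\sum_{\pm,\pm}\delta_{\lambda+\epsilon(\pm v_\lambda\pm w_\lambda)}+\epsilon^3\beta'_\lambda+\epsilon^7\beta''_\lambda,\qquad
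\mu_\epsilon=\mu|_{\R^d\setminus Z^*}+\sum_{\lambda\in Z^*}\mu(\{\lambda\})\gamma_\lambda .$$
For small $\epsilon$ no atom of $\mu_\epsilon$ lies in $E$, so $\mu_\epsilon$ is admissible. Clearly $\mu_\epsilon\to\mu$.

If $G$ is analytic and bounded by $N$ on the unit disc and $\epsilon\le1/2$, then $|G''(0)|\le2N$ and
$$|G(\epsilon)+G(-\epsilon)-2G(0)-\epsilon^2G''(0)|\le4N\epsilon^4.$$
Apply this to $F\in\EE_R^d$ along the directions $v\pm w$ at $\lambda$, and use $\partial_{v+w}^2+\partial_{v-w}^2=2\partial_v^2+2\partial_w^2$. The result is
$$\Big|F(\lambda)-\frac14\sum_{\pm,\pm}F(\lambda+\epsilon(\pm v_\lambda\pm w_\lambda))\Big|\le2\epsilon^2\|F\|_{\beta'_\lambda}+2\epsilon^4\|F\|_{\beta''_\lambda}.$$
The Cauchy--Schwarz inequality gives $|F(\lambda)|^2\le(1+8\epsilon)\|F\|^2_{\gamma_\lambda}$, which proves (i).

\emph{The polynomials.} We construct real polynomials $A_1,A_2$, independent of $\epsilon$, such that
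\begin{itemize}
\item $A_1$ vanishes on the old lines and on the new lines through points of $Z^*\setminus Z$, and $|\partial_{w_\lambda}A_1(\lambda)|=1$ for $\lambda\in Z$;
\item $A_2$ vanishes on the lines $\lambda+\R w_\lambda$, $\lambda\in Z$, has no zero in $U$, and $|\partial_{v_\lambda}A_2(\lambda)|=1$ for $\lambda\in Z$.
\end{itemize}
For each line listed for $A_1$, take an affine function that vanishes on the line, but not at any of the points $\lambda,\lambda+w_\lambda$ ($\lambda\in Z$) lying off it. Exactly one of these functions vanishes at a given $\lambda\in Z$. Their product therefore has a non-zero derivative there in the direction $w_\lambda$.

For $A_2$ proceed in the same way with the points $\lambda,\lambda+v_\lambda$, taking each affine function positive on $U$. This is possible because $U$ is compact and convex and misses the line, so that positivity on $U$ is a non-empty open condition. To normalize the derivatives, multiply each of the two products by a positive polynomial $\sum_{\lambda\in Z}c_\lambda\prod_{\lambda'\in Z\setminus\{\lambda\}}|t-\lambda'|^2$ with suitable $c_\lambda>0$. If $Z$ is empty, take $A_1=0$ and $A_2=1$.

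Put $Q_\epsilon=M(A_1/\epsilon,A_2/\epsilon)$. Since $|A_2|$ has a positive lower bound on $U$, (ii) holds for small $\epsilon$. We have $Q_\epsilon=1$ at the atoms of $\mu$, and also on the support of $\gamma_\lambda$ for $\lambda\in Z^*\setminus Z$.

Now let $\lambda\in Z$. We have $\partial_{v_\lambda}A_1(\lambda)=\partial_{w_\lambda}A_2(\lambda)=0$. So at the four points $\lambda+\epsilon(\pm v_\lambda\pm w_\lambda)$ both $A_1/\epsilon$ and $A_2/\epsilon$ tend to $\pm1$, and $Q_\epsilon\to0$. On the support of $\beta'_\lambda$ we have $A_1A_2=0$, so $Q_\epsilon=1$. Finally, $Q_\epsilon\le1+\epsilon^{-6}A_1^2A_2^2(A_1^2+A_2^2)$ everywhere, so $\epsilon^7\int Q_\epsilon\,d\beta''_\lambda=O(\epsilon)$. Thus $\int Q_\epsilon\,d\gamma_\lambda\to0$. It follows that $\int Q_\epsilon\,d\mu_\epsilon\to\mu(\R^d\setminus Z)$, which proves (iii). \qed

\subsection{Proof of Theorem~\ref{th:3}}

Let $W_1,W_2,\dots$ list the half-spaces $\{\xi\cdot t\ge c\}$ with rational $\xi\neq0$ and $c$, each infinitely often. Let $\chi_j$ be continuous, with $0\le\chi_j\le1$, equal to $1$ on $W_j$ and to $0$ at distance at least $1/j$ from $W_j$.

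We construct admissible measures $\mu_n$, together with constants $C_j$, polynomials $Q_j\ge0$ with $Q_j\ge1$ on $W_j\cap\BB_j$, and bounded continuous functions $\omega_j\ge0$ with $\omega_j(0)=1$. They will satisfy, for all $j\le n$,
\begin{gather}
\int(Q_j-\chi_j)\,d\mu_n<\frac1j,\qquad\int\omega_j\,d\mu_n<\frac1j,\qquad\int(1+|t|^{2j})\,d\mu_n<C_j,\label{eq:ind1}\\
\sum_{|\nu|\le j}|\partial^\nu F(0)|^2\le C_{j,n}\|F\|^2_{\mu_n}\quad(F\in\EE_j^d),\qquad\text{for some }C_{j,n}<C_j.\label{eq:ind2}
\end{gather}

Start with $\mu_0=0$ and suppose that $\mu_{n-1}$ has been constructed. Choose finitely many lines through the origin that contain no atom of $\mu_{n-1}$ and are not in its family of lines. Only countably many directions are excluded, so we can arrange that the derivatives at $0$ along the chosen lines span all partial derivatives of order at most $n$. On these lines take the measures of Lemma~\ref{lem:sample}, with $\lambda=0$ and $R=n$, avoiding the origin and all intersection points of the enlarged family. Symmetrize them, and add a small multiple of their sum to $\mu_{n-1}$.

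The resulting measure $\mu$ is admissible. It satisfies \eqref{eq:ind1} and \eqref{eq:ind2} for $j<n$, and by Cauchy's estimates it satisfies \eqref{eq:ind2} for $j=n$ with some constant. Apply Lemma~\ref{lem:split} to $\mu$ with $W=W_n$, $R=n$ and $\eta=1/(2n)$, and put $\mu_n=\mu_\epsilon$ and $Q_n=Q_\epsilon$. For small $\epsilon$ the earlier inequalities persist, by (i) and because $\mu_\epsilon\to\mu$. Since $\int\chi_n\,d\mu\ge\mu(W_n)$, part (iii) gives $\int(Q_n-\chi_n)d\mu_n<1/n$. We can choose $\omega_n$ because $\mu_n$ has no atom at $0$, and we take $C_n$ large enough. This completes the induction.

By the moment bounds in \eqref{eq:ind1}, a subsequence of $(\mu_n)$ converges to a symmetric finite measure $\mu_\infty$ with finite moments of all orders. It satisfies \eqref{eq:ind1} with non-strict inequalities, and \eqref{eq:ind2} with the constant $C_j$, for every $j$. In particular $\mu_\infty\ne0$ and $\mu_\infty(\{0\})=0$. Let $\alpha$ be its normalization. By \eqref{eq:ind2} and \eqref{eq:dual}, $\PP(X)=\Pi$ for every bounded $X$.

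It remains to prove determinacy. Let $\mu'$ be a positive measure with the same moments as $\mu_\infty$, and let $W$ be a rational half-space. Whenever $W_j=W$,
$$\mu'(W\cap\BB_j)\le\int Q_j\,d\mu'=\int Q_j\,d\mu_\infty\le\int\chi_j\,d\mu_\infty+\frac1j .$$
Letting $j\to\infty$ gives $\mu'(W)\le\mu_\infty(W)$. So, for rational $\xi$, the distributions of $\xi\cdot t$ under $\mu'$ and $\mu_\infty$ are stochastically ordered. They have the same mass and the same mean, so they coincide. The Fourier transforms of $\mu'$ and $\mu_\infty$ thus agree on a dense set, and $\mu'=\mu_\infty$. \qed

\section{Extensions and further discussion}\label{sec:5}

\subsection{Product kernels and marginals}

\begin{corollary}\label{cor:2}
\begin{itemize}
\item[(a)] Let $k(x)=\prod_jk_j(x_j)$, let $X=\prod_jX_j$ be a box, and let $\PP_j$ be the space of polynomials in the RKHS of $k_j$ on $X_j$. Then $\PP(X)=\PP_1\otimes\dots\otimes\PP_d$.
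\item[(b)] Suppose that, for some $v$, the law $\alpha_v$ of $v\cdot t$ under $\alpha$ has no atom at $0$ and has type zero, as it does if it is determinate. Then $\PP(X)=\{0\}$ for every $X$ with non-empty interior.
\end{itemize}
\end{corollary}

{\bf Proof.} For $g\in L^2(\alpha)$, the function $s\mapsto\widehat{g\alpha}(x+sv)$ equals $\widehat{g_1\alpha_v}$, where $g_1\in L^2(\alpha_v)$ is the conditional expectation of $e^{ix\cdot t}g(t)$ given $v\cdot t$. In case (b), Corollary~\ref{cor:1} therefore shows that every $p\in\PP(X)$ vanishes on all segments in $X$ parallel to $v$, so $p=0$. In case (a), the same observation shows that $p$ lies in $\PP_j$ as a function of $x_j$, for each $j$ and all fixed values of the other variables. This places $p$ in the tensor product. The opposite inclusion is clear, since $\alpha$ is a product measure. \qed

Each $\PP_j$ is given by Theorem~\ref{th:1}, with the constants added if the spectral measure of $k_j$ has an atom at $0$. Part (b) sharpens the multivariate Corollary 3.2 of \citet{DZ}, and it also corrects its hypothesis: it is the marginal, and not only $\alpha$, that must have no atom at $0$. Indeed, let $k(x)=\frac12(1+e^{-x_1^2})k_2(x_2)$, where $k_2$ has spectral density proportional to $e^{-\sqrt{|s|}}$. Then $\alpha(\{0\})=0$ and the first marginal satisfies Carleman's condition, but $\PP(X)$ contains all polynomials in $x_2$.

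\subsection{What remains open}

We have no explicit necessary and sufficient condition for an arbitrary anisotropic spectral measure. Theorem~\ref{th:3} shows that such a condition must differ from the one-dimensional one. On the line, the type is the same whether it is defined by annihilating functions in $L^2$ or in $L^\infty$ \citep{Pol}. For the measure of Theorem~\ref{th:3}, finite differences give non-zero $g\in L^2(\alpha)$ with $\widehat{g\alpha}=0$ on any prescribed ball. No non-zero bounded $g$ has this property on any ball, since it would yield a second measure with the same moments.

For isotropic kernels with $0<T<\infty$ and sets other than balls, Theorem~\ref{th:1} gives $\PP(X)=\Pi$ if $X$ lies in a ball of radius less than $T$, and $\PP(X)=\{0\}$ if $X$ contains a ball of radius greater than $T$. We do not treat the sets in between.

\begin{thebibliography}{99}
\small
\bibitem[Berg and Dur\'an(1996)]{BD} C. Berg and A. J. Dur\'an. When does a discrete differential perturbation of a sequence of orthonormal polynomials belong to $\ell^2$? \emph{J. Funct. Anal.} 136, 127--153, 1996.
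\bibitem[Berg and Thill(1991)]{BT} C. Berg and M. Thill. Rotation invariant moment problems. \emph{Acta Math.} 167, 207--227, 1991.
\bibitem[Bergman(2025)]{Ber} A. Bergman. A remark on the Beurling--Malliavin theorem in several variables. arXiv:2512.07271, 2025.
\bibitem[Borichev and Sodin(2011)]{BS} A. Borichev and M. Sodin. Weighted exponential approximation and non-classical orthogonal spectral measures. \emph{Adv. Math.} 226, 2503--2545, 2011.
\bibitem[de Branges(1968)]{dB} L. de Branges. \emph{Hilbert Spaces of Entire Functions}. Prentice-Hall, 1968.
\bibitem[de Jeu(2003)]{dJ} M. de Jeu. Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights. \emph{Ann. Probab.} 31, 1205--1227, 2003.
\bibitem[Dette and Zhigljavsky(2021)]{DZ} H. Dette and A. Zhigljavsky. Reproducing kernel Hilbert spaces, polynomials and the classical moment problem. arXiv:2101.11968, 2021.
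\bibitem[Dym and McKean(1976)]{DM} H. Dym and H. P. McKean. \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}. Academic Press, 1976.
\bibitem[Karvonen(2021)]{Kar} T. Karvonen. Bumps and polynomials in RKHSs of translation-invariant kernels. arXiv:2102.10628, revised version; first posted 2021.
\bibitem[Levin(1996)]{Lev} B. Ya. Levin. \emph{Lectures on Entire Functions}. American Mathematical Society, 1996.
\bibitem[Minh(2010)]{Minh} H. Q. Minh. Some properties of Gaussian reproducing kernel Hilbert spaces and their implications for function approximation and learning theory. \emph{Constr. Approx.} 32, 307--338, 2010.
\bibitem[Motzkin(1967)]{Mot} T. S. Motzkin. The arithmetic-geometric inequality. In \emph{Inequalities}, 205--224. Academic Press, 1967.
\bibitem[Parzen(1961)]{Par} E. Parzen. An approach to time series analysis. \emph{Ann. Math. Statist.} 32, 951--989, 1961.
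\bibitem[Pitt(1983)]{Pitt} L. D. Pitt. A general approach to approximation problems of the Bernstein type. \emph{Adv. Math.} 49, 264--299, 1983.
\bibitem[Poltoratski(2013)]{Pol} A. Poltoratski. A problem on completeness of exponentials. \emph{Ann. of Math.} 178, 983--1016, 2013.
\bibitem[Schm\"udgen(2017)]{Sch} K. Schm\"udgen. \emph{The Moment Problem}. Springer, 2017.
\bibitem[Steinwart and Christmann(2008)]{SC} I. Steinwart and A. Christmann. \emph{Support Vector Machines}. Springer, 2008.
\bibitem[Yosida(1980)]{Yos} K. Yosida. \emph{Functional Analysis}, 6th edition. Springer, 1980.
\end{thebibliography}

\end{document}
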